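\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\hL}{\widehat{\Lambda}}
\DeclareMathOperator{\DC}{DC}
\DeclareMathOperator{\DL}{DL}
\DeclareMathOperator{\DD}{DD}
\DeclareMathOperator{\Ad}{Ad}
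\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{Higher-Order Distance Loci and \'Etale Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A critical point of the distance from a data point to a variety has order $k$ if the displacement is orthogonal to the $k$th osculating space. Di Rocco, Rose and Sodomaco counted these points, at a general point of the {\em $k$th-order distance locus}, for generic polynomial maps and Veronese embeddings. We study this number for arbitrary projective varieties and all $k\ge2$.

For a real variety and a positive definite form whose isotropic quadric is transversal to it, we prove that the distance correspondence is birationally an \'etale cover of the distance locus. The number of critical points therefore divides the holomorphic Euler characteristic of a nonsingular model of the variety. For unirational varieties it is one, and the degree of the locus is the sum of the higher-order polar degrees. Uniqueness fails in general: every positive integer occurs for nonsingular space curves. Over $\C$, we prove uniqueness for generic polynomial maps of degree greater than $k$ on any nonsingular variety and every transversal quadric.
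\end{abstract}

\maketitle

{\hypersetup{linkcolor=black}\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

\subsection*{Motivation and Background}
The Euclidean distance degree \cite{DHOST} is the number of critical points of the distance from a general data point to an algebraic variety. Di Rocco, Rose and Sodomaco \cite{DRRS} developed a version in which osculating spaces replace tangent spaces, based on Piene's higher-order polar and reciprocal polar loci \cite{Piene}. Only special data have a critical point of order $k\ge2$. There are thus two numbers to compute: the degree of the locus of these data, and the number of critical points of order $k$ at a general point of the locus.

Intersection theory gives the product of the two numbers. This paper is about separating the factors. The same problem arises for the conditional data loci of \cite{DRGS}. A different link between distance and osculation, the distance to osculating varieties, is studied in \cite{KMP}.

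\subsection*{Geometric Setup and State of the Art}
Let $V$ be a complex vector space of dimension $n+1$ with a nondegenerate quadratic form $q(v)=\langle v,v\rangle$, and let $Q\subseteq\P^n=\P(V)$ be its quadric. Throughout, $X$ is a nonsingular irreducible projective variety of dimension $m\ge1$, and $f\colon X\to\P^n$ is a morphism that is birational onto its image. The image may have arbitrary singularities.

For $p\in X$, let $T_p^j\subseteq V$ be the span of the derivatives of order at most $j$ of a local lift of $f$, and let $K_p^j\coloneqq(T_p^j)^\perp$. In particular $T^0_p$ is the line $f(p)$. We write $m_j+1$ for the dimension of $T_p^j$ at a general point. A nonzero vector $x\in T_p^0$ is {\em critical of order $k$} for $u\in V$ if $u-x\in K_p^k$. Put
\[
F_p\coloneqq T_p^0+K_p^k\,.
\]
The {\em distance correspondence} $\DC_k(f,Q)$ is the closure of the set of pairs $(f(p),[u])$ with $p$ general and $u\in F_p$. Its image under the second projection is the {\em distance locus}, and we denote this projection by
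\[
\varphi_{2,k}\colon\DC_k(f,Q)\longrightarrow\DL_k(f,Q)\,.
\]
The {\em $k$th-order distance degree} is $\DD_k(f,Q)=\deg\varphi_{2,k}\cdot\deg\DL_k(f,Q)$.

We call $Q$ {\em transversal} to $f$ if the conormal variety of $f(X)$ misses the diagonal, as in \cite[Theorem 5.4]{DHOST}; see Definition \ref{def: transversal}. For an embedding this is transversality in the usual sense. We call $(f,Q)$ {\em Euclidean} if $X$, $V$, $f$ and $q$ are defined over $\R$, the set $X(\R)$ is nonempty, and $q$ is positive definite on $V_\R$. This is the setting of the original optimization problem.

For transversal $Q$ one has $\DD_k(f,Q)=\sum_i\mu_{k,i}(f)$, the sum of the polar degrees of order $k$; see \cite[Corollary 5.2]{Piene}, \cite[Section 4]{DRRS} and Lemma \ref{lem: degree}. The results on the factor $\deg\varphi_{2,k}$ that we know of concern $X=\P^m$. Theorem 1.1 of \cite{DRRS} states that $\varphi_{2,k}$ is birational if $f$ is given by $n+1$ generic forms of degree $d\ge k$, where $n\ge\binom{m+k}{k}$, and $Q$ is transversal. Theorem 1.2 of \cite{DRRS} treats Veronese embeddings, including the Bombieri--Weyl form. For $(m,k)\ne(1,d-1)$, the argument for transversal quadrics deforms the Bombieri--Weyl form, and so reaches a generic quadric. Our proofs do not depend on these two theorems. We always assume $k\ge2$, since $\deg\varphi_{2,1}$ is the Euclidean distance degree.

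\subsection*{Main Results}
Our main theorem applies to every Euclidean pair in transversal position. It needs no genericity and no condition on the dimensions of the osculating spaces. It is proved in Section \ref{proof: main}.

\begin{theorem}\label{thm: main}
Let $(f,Q)$ be Euclidean, with $Q$ transversal to $f$, and let $k\ge2$.
\begin{enumerate}
\item The map $\varphi_{2,k}$ is birationally equivalent to a finite \'etale morphism of nonsingular projective varieties. Its degree divides $\chi(\OO_X)$.
\item If $\chi(\OO_X)=\pm1$, in particular if $X$ is unirational or rationally connected over $\C$, then $\varphi_{2,k}$ is birational and
\[
\deg\DL_k(f,Q)=\DD_k(f,Q)=\sum_{i=0}^m\mu_{k,i}(f)\,.
\]
\item Outside a proper closed subset of the cone over $\DL_k(f,Q)$, if a real data point has one real critical point of order $k$, then all its critical points of order $k$ are real.
\end{enumerate}
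\end{theorem}

Part (2) covers every projective variety with a real polynomial parametrization, such as toric varieties, Grassmannians, and varieties of matrices or tensors of bounded rank. One might hope that transversality always forces birationality. In Section \ref{sec: curves} we show that it does not, and that the divisibility in part (1) cannot be improved, even for nonsingular curves.

\begin{theorem}\label{thm: sharp}
For all integers $e\ge1$ and $N\ge10$ there is a Euclidean pair $(f,Q)$ such that $f\colon X\hookrightarrow\P^3$ embeds a curve, $Q$ is transversal to $f$, and
\[
\deg\varphi_{2,2}=e\,,\qquad\chi(\OO_X)=-eN\,.
\]
\end{theorem}

The remaining results hold over $\C$ and for any value of $\chi(\OO_X)$. The next one, proved in Section \ref{proof: forms}, extends \cite[Theorem 1.1]{DRRS} from $\P^m$ to all nonsingular varieties. Here $\PP^k(L)$ is the bundle of $k$-jets of $L$.

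\begin{theorem}\label{thm: forms}
Let $X\subseteq\P^r$ be nonsingular and irreducible of dimension $m$. Let $2\le k<d$, $n\ge\binom{m+k}{k}$ and $L=\OO_X(d)$, and let $f\colon X\to\P^n$ be given by $n+1$ generic forms of degree $d$. Then $m_k=\binom{m+k}{k}-1$. For every nonsingular quadric $Q$ transversal to $f$, the map $\varphi_{2,k}$ is birational and
\[
\deg\DL_k(f,Q)=\sum_{i=0}^m\int_X c_i(\PP^k(L))\,c_1(L)^{m-i}\,.
\]
\end{theorem}

For $X=\P^m$ the sum is $\sum_i\binom{\binom{m+k}{k}}{i}(d-k)^id^{m-i}$, the formula of \cite{DRRS}. Finally, we give one criterion with no hypothesis on $f$ and one that needs no transversality. The proofs are in Sections \ref{proof: generic} and \ref{proof: local}.

\begin{theorem}\label{thm: criteria}
Let $k\ge2$. The map $\varphi_{2,k}$ is birational in each of the following cases.
\begin{enumerate}
\item The quadric $Q$ is generic.
\item The form $q$ is nondegenerate on $T^1_p$ for general $p$, we have $m_{k+1}=\binom{m+k+1}{k+1}-1$, and $f(X)$ is not a curve spanning a $\P^{k+1}$.
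\end{enumerate}
\end{theorem}

The condition on $q$ in (2) holds for all Euclidean pairs. So for the degree-$d$ Veronese embedding of $\P^m$, with $2\le k<d$ and $(m,k)\ne(1,d-1)$, the birationality in \cite[Theorem 1.2(2)]{DRRS} holds for every inner product.

Theorem \ref{thm: main} rests on a symmetry that appears only for $k\ge2$. Write a data point as $u=x+y$, with $x$ critical. Then $x+y\mapsto x-y$ is a local isometry of the cone over the distance locus. We use it to show that the vector fields $u\mapsto x$ have no poles on the Galois closure of $\varphi_{2,k}$. If a Galois transformation had a fixed point, the flow of an average of these fields would produce a tangency between $f(X)$ and $Q$.

\subsection*{Illustrative Examples}
Neither positivity nor transversality can be removed from Theorem \ref{thm: main}.

First take the conic $f(t)=(1,t,t^2,0)$ in $\P^3$ and the indefinite form $q=z_0^2+z_2^2+2z_1z_3$. Since $q(f(t))=1+t^4$, the quadric is transversal. The space $K^2_t$ is spanned by $(0,1,0,0)$, so $F_t=F_{-t}$. Thus $\DL_2(f,Q)$ is a plane and $\deg\varphi_{2,2}=2$, although $\chi(\OO_X)=1$. Four generic binary quadrics are projectively equivalent to $f$. Hence the case $k=d$, which the statement of \cite[Theorem 1.1]{DRRS} allows, has to be excluded from Theorem \ref{thm: forms}.

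Next identify Euclidean $\R^4$ with $\C^2$. If a curve $x(\theta)$ satisfies $\langle\ii x,x'\rangle=0$, then differentiation gives $\langle\ii x,x''\rangle=0$. Unless the curve is a projective line, $F_\theta$ is therefore spanned by $x$ and $\ii x$. This applies to
\[
x(\theta)=\bigl(\sqrt b\,\exp(\ii a\theta),\ \sqrt a\,\exp(-\ii b\theta)\bigr)
\]
for coprime integers $a>b>0$. The scalars preserving this curve are the roots of unity of order dividing $a+b$. So $\deg\varphi_{2,2}$ is $a+b$ if $a+b$ is odd, and $(a+b)/2$ otherwise. These curves are rational, but they meet $Q$ at only two points and are not transversal to it. The case $(a,b)=(3,1)$ is the Bombieri--Weyl twisted cubic of \cite{DRRS}. Theorem \ref{thm: sharp} restores transversality by raising the genus.\hfill$\diamondsuit$

\section{Higher-order conormal varieties}\label{sec: conormal}

{\bf Notation.} Projective spaces and bundles parametrize lines. We write $L=f^*\OO(1)$ and use the same symbol for its first Chern class. Derivations are $\C$-linear, and operators on functions act coordinatewise on $V$-valued functions. We fix a dense open set $X^\circ\subseteq X$ that maps isomorphically onto an open subset of $f(X)$ and on which every $T_p^j$ has constant dimension. We shrink it when necessary.

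\begin{definition}\label{def: transversal}
For $j\ge1$, let $W_j\subseteq V\times V$ be the closure of
\[
W_j^\circ\coloneqq\{(x,y)\mid 0\ne x\in T_p^0\text{ and }y\in K_p^j\text{ for some }p\in X^\circ\}\,.
\]
The quadric $Q$ is {\em transversal} to $f$ if $W_1$ contains no pair $(v,v)$ with $v\ne0$.
\end{definition}

The variety $W_j$ is irreducible of dimension $n+1-(m_j-m)$, and $W_j^\circ$ is a nonsingular open subset. Both are stable under the torus $(\C^*)^2$ that scales $x$ and $y$ separately. If $f$ is an immersion, transversality means that $T^0_p\not\subseteq K^1_p$ for all $p\in X$, that is, $f^*Q$ is a nonsingular divisor.

Put $W\coloneqq W_k$ and $u\coloneqq x+y$, and let $Z\subseteq V$ be the cone over $\DL_k(f,Q)$. In all cases that we consider $f(X)\not\subseteq Q$, so $F_p=T_p^0\oplus K_p^k$ for general $p$. Hence $\varphi_{2,k}$ is birationally equivalent to the projectivization of $u\colon W\to Z$. For $k=1$ this description is from \cite[Section 5]{DHOST}.

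On a projective birational modification of $X$, the spaces $T_p^k$ extend to a subbundle $\TT\subseteq V\otimes\OO$. By \cite[Section 3]{Piene}, the polar degrees of order $k$ are $\mu_{k,i}(f)=\int c_i(\TT^\vee)L^{m-i}$. We recall the degree formula in the generality that we need.

\begin{lemma}\label{lem: degree}
If $Q$ is transversal to $f$, then $u\colon W\to Z$ is finite and $\DD_k(f,Q)=\sum_i\mu_{k,i}(f)$.
\end{lemma}
\begin{proof}
Since $W\subseteq W_1$, the variety $\P(W)\subseteq\P^{2n+1}$ misses the centre $\{x+y=0\}$ of the projection $u$. So $u$ is finite and $\DD_k(f,Q)=\deg\P(W)$. Let $\KK=\TT^\perp$, so that $(V\otimes\OO)/\KK\cong\TT^\vee$. The map $\P(L^{-1}\oplus\KK)\to\P(W)$ is birational. Hence $\deg\P(W)$ is the Segre number $\int(1-L)^{-1}c(\TT^\vee)$.
\end{proof}

The hypothesis $k\ge2$ enters through the next lemma.

\begin{lemma}\label{lem: orthogonal}
Let $\delta,\delta'$ be derivations of a finite extension of $\C(W)$. Then
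\begin{equation}\label{eq: orthogonal}
\langle x,y\rangle=\langle\delta x,y\rangle=\langle x,\delta y\rangle=\langle\delta'x,\delta y\rangle=0\,,
\end{equation}
and $(x,\delta y)$ takes values in $W_1$. If $q$ is nondegenerate on $T_p^1$ for all $p\in X^\circ$, then $u$ is an immersion on $W^\circ$.
\end{lemma}
\begin{proof}
The vectors $\delta'x$ span $T^1$, and $\delta\delta'x\in T^2\subseteq T^k$. Thus $y$ is orthogonal to $x$, $\delta'x$ and $\delta\delta'x$. Differentiating gives \eqref{eq: orthogonal}, so $\delta y\in K^1$. In the same way, a tangent vector $(\dot x,\dot y)$ to $W^\circ$ lies in $T_p^1\times K^1_p$. If $T^1_p\cap K^1_p=0$, then $\dot x+\dot y=0$ forces $\dot x=\dot y=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: criteria}(1)}\label{proof: generic}
We extend the usual dimension count for the transversality of a generic quadric; see for instance \cite[Proposition A.1]{Graziani}.

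\begin{proof}[Proof of Theorem \ref{thm: criteria}(1)]
Regard $W_j$ as a subvariety of $V\times V^\vee$, where it does not depend on $q$. Then $u=x+My$, where $M\colon V^\vee\to V$ is the symmetric map inverse to $q$. For $(v,w)\ne0$, the symmetric maps $M$ with $v+Mw=0$ form an empty set or an affine space of codimension $n+1$.

Apply this to the nonzero points of $W_1$. For generic $M$, those with $x+My=0$ form a finite set that is stable under scaling. It is therefore empty, and $Q$ is transversal. Now apply it to differences of distinct points of $W$. For generic $M$, the pairs of distinct points with the same image form a set of dimension at most
\[
2\dim W-(n+1)=\dim W-(m_k-m)\,.
\]
If $m_k>m$, it follows that $u$ is generically injective. If $m_k=m$, then $T^1_p$ is constant, $f(X)$ is linear, and $u$ is a linear isomorphism.
\end{proof}

\section{Vector fields on the Galois closure}\label{sec: galois}

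In this section and the next, $(f,Q)$ is Euclidean and transversal, and $e=\deg\varphi_{2,k}$. The real points of $X$ are Zariski dense, so we may assume that $q$ is nondegenerate on $T_p^1$ for $p\in X^\circ$. The real points of $W$ and $Z$ are also dense. Hence $q$ is nondegenerate on the general tangent space of $Z$.

Let $\Lambda$ be the Galois closure of $\C(W)/\C(Z)$, with group $H$. Let $A$ be the integral closure of $\C[Z]$ in $\Lambda$, and let $S=\Spec A$. If $\ell$ is a nonzero coordinate of $u$, then $\Lambda$ arises from the Galois closure of $\varphi_{2,k}$ by adjoining the variable $\ell$. Thus $A=\bigoplus_{l\ge0}A_l$ is a finitely generated graded algebra with $A_0=\C$, and $\Proj A\to\DL_k(f,Q)$ is the Galois closure of $\varphi_{2,k}$, with the same group $H$. We write $\xi_0$ for the Euler derivation of $A$.

Let $x_1=x,x_2,\dots,x_e$ be the conjugates of $x$, and put
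\[
y_j\coloneqq u-x_j\,,\qquad g_j\coloneqq\tfrac12q(x_j)\,,\qquad\Lambda_j\coloneqq\C(x_j,y_j)\cong\C(W)\,.
\]
By Lemma \ref{lem: degree}, the coordinates of $x_j$ and $y_j$ lie in $A_1$. Together they generate $\Lambda$, so a graded automorphism of $A$ is determined by its action on $A_1$. The torus action on $W$ gives an involution $\iota_j$ and a derivation $\xi_j$ of $\Lambda_j$:
\[
\iota_j(x_j,y_j)=(x_j,-y_j)\,,\qquad\xi_j(x_j,y_j)=(x_j,0)\,.
\]
Each $\xi_j$ extends uniquely to $\Lambda$, where it commutes with $\xi_0$. The group $H$ permutes $\xi_1,\dots,\xi_e$ transitively by conjugation.

A derivation $\delta$ of $\Lambda$ is determined by $\delta u$, and the form $\langle\delta u,\delta'u\rangle$ on derivations is nondegenerate. By \eqref{eq: orthogonal},
\begin{equation}\label{eq: gradient}
\delta g_j=\langle x_j,\delta u\rangle=\langle\xi_ju,\delta u\rangle\,.
\end{equation}
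So $\xi_j$ is the gradient of $g_j$. In particular, $g_j$ determines $x_j$.

\begin{proposition}\label{prop: regular}
Each $\xi_j$ preserves $A$.
\end{proposition}
\begin{proof}
By symmetry and normality, it suffices to show that $\xi=\xi_1$ has no pole along a prime divisor of $S$. Suppose that it has one. Let $\nu$ be the valuation of this divisor, and let $\hL_j\subseteq\hL$ be the completions at $\nu$. The restriction of $\nu$ to $\Lambda_j$ corresponds to a prime divisor $D_j$ on the normalization of $W$. The torus acts on this normalization, so $\xi_j$ preserves the valuation ring of $\Lambda_j$.

Derivations of the completions are understood to be continuous. They are the linear combinations of derivations of $\C(Z)$, so \eqref{eq: orthogonal} holds for them. Call a derivation {\em logarithmic} if it does not lower valuations. In residue characteristic zero, a finite extension of complete discretely valued fields is an unramified extension followed by the extraction of a root of a uniformizer. Hence logarithmic derivations remain logarithmic in finite extensions.

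\smallskip
{\em Step 1: the effect of the pole.} Since $\xi$ has a pole, $\hL/\hL_1$ is ramified and $\xi$ is not logarithmic on $\hL_1$. Thus $\xi t$ is a unit for a uniformizer $t$ of $\hL_1$. The logarithmic derivation $t\xi$ induces zero on the residue field of $\hL_1$, hence also on that of $\hL$. Given $a\ne0$ with $\nu(a)>0$, write $a^{\nu(t)}=t^{\nu(a)}b$ with $b$ a unit. Then
\[
\nu(t)\,\frac{t\,\xi a}{a}=\nu(a)\,\xi t+\frac{t\,\xi b}{b}
\]
is a unit, and so $\nu(\xi a)<\nu(a)$. It follows that
\begin{equation}\label{eq: no eigenvector}
a\in\hL\,,\quad\nu(a)>0\,,\quad\xi a\in\C a\quad\Longrightarrow\quad a=0\,.
\end{equation}

\smallskip
{\em Step 2: an infinitesimal isometry.} Choose $\sigma\ne1$ in the inertia subgroup of $H$ at $\nu$. There is a root of unity $\zeta$ such that $\sigma$ acts by $\zeta^l$ on the $l$th graded piece of the valuation filtration. This root of unity determines $\sigma$, so $\sigma$ is central in the decomposition group. Therefore $\sigma$ preserves every $\hL_j$.

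Fix $j$ with $\sigma x_j\ne x_j$. Then $\hL_j$ is ramified over the completion of $\C(Z)$. By Lemma \ref{lem: orthogonal}, $D_j$ is a component of the preimage of $W\setminus W^\circ$. It is thus stable under the torus, and $\iota_j$ extends to a valuation-preserving automorphism of $\hL_j$. Consider the automorphism
\[
\gamma\coloneqq\iota_j\sigma\iota_j\sigma^{-1}
\]
of $\hL_j$. It is the identity on the graded pieces, because $\sigma$ acts on them by scalars. It is not the identity, since otherwise $\sigma$ would fix $x_j=(u+\iota_ju)/2$. So the series $\kappa\coloneqq\log\gamma$ converges to a nonzero derivation that strictly raises valuations. As $\kappa$ is a uniformizer of $\hL_j$ times a logarithmic derivation, its extension to $\hL$ also strictly raises valuations.

Both $\sigma$ and $\iota_j$ preserve the symmetric differential $\langle du,du\rangle$. For $\sigma$ this is clear. For $\iota_j$ it holds because $\langle du,du\rangle=\langle dx_j,dx_j\rangle+\langle dy_j,dy_j\rangle$ by \eqref{eq: orthogonal}. Thus, for derivations $\delta,\delta'$ of $\hL_j$, the element $\langle\delta\exp(N\kappa)u,\delta'\exp(N\kappa)u\rangle$ does not depend on the integer $N$. Modulo any power of the maximal ideal it is a polynomial in $N$. Its linear term gives the Killing equation
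\begin{equation}\label{eq: killing}
\langle\delta\kappa u,\delta'u\rangle+\langle\delta u,\delta'\kappa u\rangle=0\,.
\end{equation}
By bilinearity, this holds for all derivations $\delta,\delta'$ of $\hL$.

\smallskip
{\em Step 3: the contradiction.} We return to $x=x_1$ and $y=y_1$. The element $\psi=\langle\kappa u,x\rangle$ has positive valuation. Taking $\delta=\delta'=\xi$ in \eqref{eq: killing} gives $\langle\xi\kappa u,x\rangle=0$, so $\xi\psi=\psi$. Hence $\psi=0$ by \eqref{eq: no eigenvector}. For every $\delta$, equations \eqref{eq: killing} and \eqref{eq: orthogonal} now give
\[
0=\delta\psi=\langle\delta\kappa u,\xi u\rangle+\langle\kappa u,\delta x\rangle
=-\langle\xi\kappa u,\delta u\rangle+\langle\kappa x,\delta u\rangle
=\langle[\kappa,\xi]u,\delta u\rangle\,.
\]
So $\kappa$ commutes with $\xi$, whence $\xi\kappa x=\kappa x$ and $\xi\kappa y=0$. The coordinates of $\kappa x$ and $\kappa y$ have positive valuation, so they vanish by \eqref{eq: no eigenvector}. Thus $\kappa u=0$ and $\kappa=0$, a contradiction.
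\end{proof}

Every linear combination of the $\xi_j$ therefore exponentiates to a one-parameter group of graded automorphisms of $A$.

\begin{lemma}\label{lem: involution}
The involution $\iota_j$ extends to a graded involution of $A$ that fixes $q(u)$ and acts on $A_1$ as $2\xi_j-1$.
\end{lemma}
\begin{proof}
It suffices to treat $\xi=\xi_1$. The automorphism $h=\exp(2\pi\ii\xi)$ fixes $u$, so it lies in the finite group $H$. Hence $\xi$ is diagonalizable on each $A_l$, with rational eigenvalues, which we call weights. A nonzero element of $A_1$ of weight $\lambda$ satisfies a monic equation over $\C[W]$ whose $l$th coefficient has degree $l$ and weight $l\lambda$. Some coefficient with $l>0$ is nonzero, so $0\le\lambda\le1$.

By \eqref{eq: gradient} and \eqref{eq: orthogonal},
\[
\xi g_j=\langle x_j,x\rangle\,,\qquad(2-\xi)g_j=\langle x_j,y\rangle\,.
\]
The first function involves only weights $\ge1$, and the second only weights $\le1$. So $g_j$ involves only the weights $0,1,2$. Thus $h$ fixes every $g_j$, hence every $x_j$, and $h=1$. The weights on $A_1$ are therefore $0$ and $1$, and $\exp(\pi\ii(\xi_0-\xi))$ is the required extension. It fixes $q(u)=q(x)+q(y)$.
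\end{proof}

\section{Real critical points and free actions}\label{sec: real}

Let $Z^\circ$ be a dense open set of nonsingular points of $Z$ over which $S\to Z$ is \'etale and whose preimage in $W$ lies in $W^\circ$. Choose a real point $w_0\in W$ with $u_0\coloneqq u(w_0)\in Z^\circ$, and a point $s_0\in S$ over $w_0$. This embeds $\Lambda$ in the field of germs of meromorphic functions on $Z$ at $u_0$. Complex conjugation of germs fixes $u$ and $x$, so it preserves $\Lambda$, the ring $A$ and its grading.

We obtain a real structure on $S$ for which $s_0$ is a nonsingular real point. In particular $S(\R)$ is Zariski dense. A bar denotes the conjugate of a function or an operator. The group $H$ is stable under conjugation, and $\xi_1$ and $\iota_1$ are real.

\begin{proposition}\label{prop: real}
All $x_j$ and $\xi_j$ are real.
\end{proposition}
\begin{proof}
Let $G$ be the group of graded automorphisms of $A$ that fix $q(u)$. It is a linear algebraic group defined over $\R$, and it contains $H$ and the $\iota_j$. The set $\{s\in S(\R)\mid q(u(s))\le1\}$ is Zariski dense, and it is compact because $u$ is finite. The group $G(\R)$ preserves it, and so preserves a norm on each $A_l$. Thus $G(\R)$ is compact and the identity component $G^\circ$ is reductive.

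Let $h\in H$. We claim that $h_1\coloneqq h^{-1}\bar h\in H$ centralizes $G^\circ$. On the connected centre of $G^\circ$, a torus, $h$ preserves the maximal compact subgroup, which is the group of real points. So $h$ and $\bar h$ act there in the same way. On the semisimple part of the Lie algebra, take a real basis that is orthonormal for the negative of the Killing form. Then $\Ad h$ is a complex orthogonal matrix $R$, and $\Ad h_1=R^{\mathsf T}\bar R$. This matrix is positive definite Hermitian and has finite order, so it is the identity. The claim follows.

The centralizer $C$ of $G^\circ$ is normal in $G$, and $C\cap G^\circ$ is central of finite index in $C$. By Schur's theorem \cite[10.1.4]{Robinson}, a group whose centre has finite index has finite commutator subgroup. Hence the elements of finite order in $C$ form a subgroup, and $(\iota_1h_1\iota_1)h_1^{-1}$ has finite order. Choose $h$ with $hx_1=x_j$. Conjugating by $h$, we find that $\iota_j\bar\iota_j$ has finite order.

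The involutions $\iota_j$ and $\bar\iota_j$ thus generate a finite group. They are unitary, hence self-adjoint, for some Hermitian inner product on $A_1$. By Lemma \ref{lem: involution}, the real derivation $\vartheta\coloneqq\ii(\xi_j-\bar\xi_j)$ is skew-adjoint on $A_1$. So $\exp(t\vartheta)$ tends to the identity on $A_1$ along a sequence of real times $t\to+\infty$.

The function $\phi\coloneqq\ii(g_j-\bar g_j)$ is real, and it is a quadratic expression in elements of $A_1$. By \eqref{eq: gradient}, $\vartheta\phi=q(\vartheta u)\ge0$ on $S(\R)$. Along a real trajectory of $\vartheta$, the function $\phi$ is nondecreasing and returns arbitrarily close to its initial value. It is therefore constant. So $\vartheta u$ vanishes on $S(\R)$, and $\vartheta=0$. Hence $\xi_j$ and $x_j=\xi_ju$ are real.
\end{proof}

A projective variety with an action of a finite group has an equivariant projective resolution of singularities \cite[Section 3.4]{Kollar}. Let $M$ be such a resolution of $\Proj A$ for the group $H$.

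\begin{proposition}\label{prop: free}
The group $H$ acts freely on $M$.
\end{proposition}
\begin{proof}
Let $h\in H$ have order $N$ and a fixed point on $M$. We show that $h$ fixes every $x_j$. Fix $j$ and write $x,y,\xi$ for $x_j,y_j,\xi_j$. Put
\[
\Av\coloneqq\frac1N\sum_{l=0}^{N-1}h^l\,,\qquad\eta\coloneqq\frac1N\sum_{l=0}^{N-1}h^l\xi h^{-l}\,.
\]
The derivation $\eta$ commutes with $h$, and it is real by Proposition \ref{prop: real}. We have $\eta u=\Av x$, so
\begin{equation}\label{eq: average}
\eta y=\Av x-\eta x\,.
\end{equation}
We say that $\lambda\in\C$ {\em occurs} in a vector with coordinates in $A_1$ if its component in the generalized $\lambda$-eigenspace of $\eta$ is nonzero.

All the vectors $h^lx$ are real. Therefore, on $S(\R)$,
\[
\eta\,q(u)=\frac2N\sum_{l=0}^{N-1}q(h^lx)\ge\frac2N\,q(x)\,.
\]
Integrate along the flow and use $q(u)\ge0$. For each $s\in S(\R)$, we see that the exponential polynomial $t\mapsto(\exp(t\eta)x)(s)$ is square integrable on $(-\infty,0]$. As $S(\R)$ is Zariski dense, every $\lambda$ occurring in $x$ has $\re\lambda>0$. The same argument for $y$ and $\xi_0-\eta$ shows that every $\lambda$ occurring in $y$ has $\re\lambda<1$.

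If $\eta y=0$, then $y$ is the component of $u=x+y$ in the generalized kernel of $\eta$. It is thus fixed by $h$, and so is $x$. We assume $\eta y\ne0$ and derive a contradiction.

Let $\Sigma$ be the set of eigenvalues occurring in $(x,\eta y)$. All have positive real part by \eqref{eq: average}, and at least one has real part less than $1$. So the convex hull of $\Sigma$ has a vertex $\lambda$ with $0<\re\lambda<1$. Along a suitable ray $t\to\infty$ in $\C$, and for some integer $r\ge0$,
\[
t^{-r}\exp(-\lambda t)\exp(t\eta)(x,\eta y)\longrightarrow(a,b)\ne0\,.
\]
The limit is a $\lambda$-eigenvector of $\eta$, obtained from $(x,\eta y)$ by applying a polynomial in $\eta$. Hence \eqref{eq: average} gives
\[
b=\Av a-\lambda a\,,
\]
and in particular $a\ne0$. By Lemma \ref{lem: orthogonal}, $(x,\eta y)$ maps $S$ into the closed cone $W_1$. This property is preserved by automorphisms of $S$, by scaling and by limits. So $(a,b)$ maps $S$ into $W_1$.

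Now we use the fixed point. Let $\zeta=\exp(2\pi\ii/N)$. In suitable analytic coordinates at this point, $h$ is diagonal with entries $\zeta^{w_1},\zeta^{w_2},\dots$, where the $w_i$ are positive integers. On the arc $\tau\mapsto(c_1\tau^{w_1},c_2\tau^{w_2},\dots)$ it acts by $\tau\mapsto\zeta\tau$. For suitable $c_i$, the rational function $a/\ell$ on $M$ restricts to a nonzero Laurent series $v\tau^l+\cdots$, with $0\ne v\in V$. Since $\ell$ is invariant, $\Av$ keeps the terms whose exponent is divisible by $N$ and deletes the others. Thus
\[
\lim_{\tau\to0}\tau^{-l}(a/\ell,\,b/\ell)=(v,(\varepsilon-\lambda)v)\in W_1\,,\qquad\varepsilon\in\{0,1\}\,.
\]
As $\lambda\ne0,1$, this gives $(v,v)\in W_1$, contrary to transversality.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}\label{proof: main}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $H_1\subseteq H$ be the stabilizer of $x_1$. By Proposition \ref{prop: free}, the map $M/H_1\to M/H$ is a finite \'etale morphism of nonsingular projective varieties. It has degree $e$ and is birationally equivalent to $\varphi_{2,k}$. Its source is birational to $X\times\P^{n-m_k}$. The number $\chi(\OO)$ is a birational invariant of nonsingular projective varieties, and it is multiplicative in \'etale covers by Hirzebruch--Riemann--Roch. Hence
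\[
\chi(\OO_X)=\chi(\OO_{M/H_1})=e\,\chi(\OO_{M/H})\,.
\]
This proves (1). Part (2) follows from Lemma \ref{lem: degree}, since rationally connected varieties, and in particular unirational ones, have $\chi(\OO_X)=1$. For (3), a real point $u_0\in Z^\circ$ with a real critical point of order $k$ provides a choice of $w_0$ as above. Its critical points of order $k$ are the vectors $x_j(s_0)$, which are real by Proposition \ref{prop: real}.
\end{proof}

\section{Space curves with multiple binormals}\label{sec: curves}

The second illustrative example uses a classical fact: the osculating planes of a Legendrian curve in $\P^3$ are its contact planes; see \cite{Lvovski} for related self-duality results. Bryant \cite{Bryant} builds Legendrian curves from pairs of meromorphic functions. We use a variant of this idea that respects a real structure and a cyclic symmetry.

\begin{proof}[Proof of Theorem \ref{thm: sharp}]
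Write $N=N_1+N_2$ with $N_1,N_2\ge5$. Let $E=\C/(\Z+\ii\Z)$, with origin $o$, and let $\widetilde E=\C/(e\Z+\ii\Z)$. For $j=1,2$, let $a_j$ and $b_j$ be general among the meromorphic functions on $\C$ that have period $\ii$, have poles only on $\Z+\ii\Z$ and of order at most $N_j$, and satisfy
\[
a_j(t+1)=\exp(\pi\ii/e)\,a_j(t)\,,\qquad b_j(t+1)=\exp(-\pi\ii/e)\,b_j(t)\,.
\]
We regard them as sections of line bundles of degree $N_j$ on $E$. Near $o$ this means multiplying them by $t^{N_j}$. Their Wronskians
\[
w_j\coloneqq(a_j'b_j-a_jb_j')/2\ii
\]
are sections of $\OO_E(2N_jo)$. By Riemann--Roch, each $a_j$ and $b_j$ can have arbitrary $1$-jets at two distinct points of $E$, or an arbitrary $3$-jet at one point. So a condition of codimension $c$ on these jets holds only on a set of codimension at least $c$ of pairs of points, respectively of points. In particular, the six sections $a_j,b_j,w_j$ have simple zeros, and no two of them have a common zero.

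In the ruled surface $\P(\OO_E(-N_1o)\oplus\OO_E(-N_2o))$, with fibre coordinates $[\alpha_1:\alpha_2]$, consider the curve $C$ given by
\begin{equation}\label{eq: curve}
\alpha_1^2w_1+\alpha_2^2w_2=0\,.
\end{equation}
It is a nonsingular double cover of $E$ with $2N$ branch points. So $X\coloneqq C\times_E\widetilde E$ is nonsingular and connected, and $\chi(\OO_X)=-eN$. Define
\[
f=[z_1:z_2:z_3:z_4]\coloneqq[\alpha_1a_1:\alpha_2a_2:\alpha_1b_1:\alpha_2b_2]\,,\qquad q\coloneqq z_1z_3+z_2z_4\,.
\]
Neither $(z_1,z_2)$ nor $(z_3,z_4)$ vanishes on $X$. Hence $f$ is a morphism, and $\rho\coloneqq([z_1:z_2],[z_3:z_4])$ is a morphism $C\to\P^1\times\P^1$.

\smallskip
{\em The map $f$ is an embedding.} Where $\alpha_1\alpha_2\ne0$ we have $w_1\ne0$, so $z_1/z_3$ or its inverse is a local coordinate. Where $\alpha_j=0$, the coordinate $z_j$ has a simple zero. Thus $f$ is an immersion.

Two points of $X$ over the same point of $E$ have images related by $\diag(\pm\zeta,\zeta,\pm1,1)$. Here the $e$th root of unity $\zeta$ records a deck transformation of $\widetilde E\to E$, and the common sign records the involution of $C$. Suppose that the images agree. If $\alpha_1\alpha_2\ne0$, at most one coordinate vanishes, so the matrix is the identity. If $\alpha_1\alpha_2=0$, then $\zeta=1$ and the involution fixes the point. In both cases the two points coincide.

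For points over distinct points of $E$ we count conditions. Consider the variety of $1$-jets of the four sections at a point, subject to the open conditions above, together with a solution of \eqref{eq: curve}. The formula for $f$ maps it to $\P^3$. Where $\alpha_1\alpha_2\ne0$ this map is a submersion, since we can vary the values of $a_j,b_j$ and restore \eqref{eq: curve} by changing a derivative. The divisor $\alpha_j=0$ is the preimage of a coordinate line, and it maps submersively to that line. In either case, equality of two images is a condition of codimension three on two jets. So it holds at no pair of distinct points of $E$.

\smallskip
{\em The map $\rho$ is birational onto its image.} Remove the finitely many points where some $z_i$ vanishes. Then $\rho$ separates the two points over each point of $E$. Over distinct points of $E$, equality of the images is a condition of codimension two, so it holds for finitely many pairs.

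\smallskip
{\em The quadric is transversal.} Fix $b_1,b_2$, and work on the open subset of the ruled surface where $(\alpha_1b_1,\alpha_2b_2)\ne0$, which contains $C$. The pair $(\sum\alpha_j^2w_j,\sum\alpha_j^2a_jb_j)$ depends linearly on $(a_1,a_2)$, and it can take any value at any given point. By Bertini's theorem, its zero scheme is finite and reduced. So $f^*Q$ is reduced.

\smallskip
{\em The degree of $\varphi_{2,2}$.} For a local lift $x=(z_1,z_2,z_3,z_4)$ of $f$, put $x^*=(z_1,z_2,-z_3,-z_4)$. The form $\langle v^*,v'\rangle$ on $V$ is alternating, and \eqref{eq: curve} says that $\langle x^*,\dot x\rangle=0$. Differentiating gives $\langle x^*,\ddot x\rangle=0$. As $f(X)$ is not a line, $x^*$ spans $K_p^2$ for general $p$. So $F_p$ is spanned by $(z_1,z_2,0,0)$ and $(0,0,z_3,z_4)$. A general vector of $F_p$ lies in $F_{p'}$ exactly when $p$ and $p'$ have the same image in $\P^1\times\P^1$. Hence $\deg\varphi_{2,2}=\deg(X\to C)=e$.

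\smallskip
{\em The real structure.} The quadruples with $b_j(t)=\overline{a_j(\bar t)}$ form a real form of the space of all quadruples. For them, $w_1$ and $w_2$ are real on the real axis. The condition $w_1(1/2)>0>w_2(1/2)$ defines a nonempty open subset of this real form, which is Zariski dense. We choose our general quadruple in it. Then $X$ is defined over $\R$ and has real points. The map $f$ is real for $V_\R=\{z_3=\bar z_1,\ z_4=\bar z_2\}$, on which $q=|z_1|^2+|z_2|^2$.
\end{proof}

\begin{remark}
Replace the affine cone over $f(X)$ by its product with a Euclidean vector space, orthogonal to $V$. This changes neither transversality, nor $\deg\varphi_{2,2}$, nor $\chi(\OO)$ of a nonsingular model. So the same values occur in every dimension, for singular images. We do not know whether a transversal Euclidean pair can have $\deg\varphi_{2,k}>1$ for some $k\ge3$.
\end{remark}

\section{Rulings and generic polynomial maps}\label{sec: complex}

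In this section $f$ and $q$ are complex. The variety $Z$ is ruled by the spaces $F_p$; similar ruled extensions appear in Euclidean submanifold theory \cite{DT}. We first examine when this ruling is unique.

\subsection{Proof of Theorem \ref{thm: criteria}(2)}\label{proof: local}
Assume that $q$ is nondegenerate on the general $T^1_p$ and that $m_{k+1}=\binom{m+k+1}{k+1}-1$. We work at a general point $p$ and often omit it from the notation.

For $0\le j\le k$, send $z\in K^j$ to the part of degree $j+1$ of the Taylor series of $\langle z,f\rangle$ at $p$. This identifies $K^j/K^{j+1}$ with $\Sym^{j+1}T_p^*X$. Let $1\le j\le k$ and $v\in T_pX$. Differentiating the equations of $K^j$ shows that differentiation of sections along $v$ induces a map
\begin{equation}\label{eq: forms}
K^j/K^{j+1}\longrightarrow K^{j-1}/K^j\,,
\end{equation}
and that this map is $-\partial_v$ on forms. It is surjective for $v\ne0$. In particular, the subbundle $K^j$ near $p$ determines $K^{j-1}$.

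Let $\theta_v\colon F\to V/F$ be the derivative of $p\mapsto F_p$ along $v$. We have
\begin{equation}\label{eq: splitting}
V/F=T^1/T^0\oplus K^1/K^k\,.
\end{equation}
For $0\ne x\in T^0$, the map $v\mapsto\theta_v(x)$ is an isomorphism onto the first summand. For $v\ne0$, the map $\theta_v$ sends $K^k$ onto $K^{k-1}/K^k$, which lies in the second summand and has dimension $\binom{m+k-1}{k}$.

\begin{lemma}\label{lem: ruling}
Under these assumptions, $\deg\varphi_{2,k}$ is the degree of the map $p\mapsto F_p$ onto its image in the Grassmannian.
\end{lemma}
\begin{proof}
Suppose that a general $u=x+y\in F=F_p$ lies in another space $F'=F_{p'}\ne F$.

Let $m=1$. The proper subspaces $F\cap F_{p'}$ depend on one parameter and cover a dense subset of $F$. So infinitely many of them are hyperplanes. By semicontinuity, $\dim(F+F_{p'})\le\dim F+1$ for all $p'$ near $p$. Letting $p'$ tend to $p$ shows that $\theta_v$ has rank at most one. But its rank is two for $v\ne0$.

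Let $m\ge2$. The variety $Z$ is nonsingular at $u$, and $T_{u'}Z/F=\{\theta_v(u')\mid v\in T_pX\}$ for $u'\in F$ near $u$. Since $F'\subseteq T_uZ$, the space $K^k\cap F'$ has codimension at most $m$ in $K^k$. Choose $w\in F'\setminus F$, with class $\theta_v(u)$, where $v\ne0$. For small $z\in K^k\cap F'$ we also have $w\in T_{u+z}Z$, so $\theta_v(u)=\theta_{v'}(u+z)$ for some $v'$. The first component in \eqref{eq: splitting} gives $v'=v$, and then $\theta_v(z)=0$. So $\theta_v$ has rank at most $m$ on $K^k$. This contradicts $\binom{m+k-1}{k}\ge m+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: criteria}(2)]
Suppose that $F_p=F_{p'}$ with $p$ general. The map to the Grassmannian identifies analytic neighbourhoods of $p$ and $p'$, together with their maps $\theta$. It suffices to show that it also identifies the subbundles $K^k$. Indeed, it then identifies the subbundles $K^0$ by \eqref{eq: forms}. So $f(p)=f(p')$ and $p=p'$, and Lemma \ref{lem: ruling} applies.

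If $m=1$, then $K^{k+1}=\ker\theta_v$. The curve spans a space of dimension at least $k+2$, so \eqref{eq: forms} is also surjective for $j=k+1$. Hence $K^{k+1}$ determines $K^k$.

If $m\ge2$, let $K=K_p^k$ and $K'=K^k_{p'}$, two hyperplanes of $F$. The image of $K\cap K'$ in $\Sym^{k+1}T_p^*X$ has codimension at most one. The partial derivatives of its elements span $\Sym^kT_p^*X$. Otherwise its annihilator would contain the $m$-dimensional space $T_pX\cdot\phi$ for some nonzero $\phi\in\Sym^kT_pX$. Thus the span $R$ of the spaces $\theta_v(K\cap K')$ equals $K_p^{k-1}/K_p^k$. By \eqref{eq: splitting},
\[
K=\{z\in F\mid\theta_v(z)\in R\text{ for all }v\}\,.
\]
By symmetry the same description holds for $K'$, so $K=K'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: forms}}\label{proof: forms}
Let $X$ and $f$ be as in Theorem \ref{thm: forms}, and put $s=\binom{m+k}{k}$. Since $n\ge s\ge2m+1$, the map $f$ is an embedding. Let $U$ be the space of forms of degree $d$ on $\P^r$. It generates the $(k+1)$-jets of $L$ at every point of $X$. The map $f$ is given by a generic linear map $V^\vee\to U$, $y\mapsto f_y$. Put
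\[
Y\coloneqq\{(p,[y])\in X\times\P(V^\vee)\mid f_y|_X\text{ vanishes to order at least $k+1$ at }p\}\,.
\]
Let $\pi\colon Y\to\P(V^\vee)$ be the projection, and let $h$ be the hyperplane class of $\P(V^\vee)$.

The variety $Y$ is the zero locus of a general member of a generating space of sections of $\PP^k(L)\boxtimes\OO(1)$. So it is nonsingular of pure dimension $m+n-s$. The jet map $V^\vee\otimes\OO_X\to\PP^k(L)$ has corank $c\ge1$ only in codimension at least $c(n+1-s+c)>c$. Hence $m_k=s-1$, and $Y$ is irreducible and birational to $\P(\KK)$. Computing on $\P(\KK)$ and on $X\times\P(V^\vee)$ gives
\[
\mu_{k,i}(f)=\int_YL^{m-i}h^{n-s+i}=\int_Xc_i(\PP^k(L))L^{m-i}\,.
\]
By Lemma \ref{lem: degree}, only birationality remains to be proved.

\begin{lemma}\label{lem: codimension two}
Let $m\ge2$. There is a closed set $B\subseteq Y$ of codimension at least two such that, at every $b\in Y\setminus B$, the map $\pi$ is an immersion and $\pi^{-1}(\pi(b))=\{b\}$.
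\end{lemma}
\begin{proof}
For fixed $y\ne0$, the form $f_y$ ranges over all of $U$ as $f$ varies. So it suffices to count conditions in the vector bundle of pairs $(p,g)\in X\times U$ such that $g|_X$ has order at least $k+1$ at $p$. Put $t=\binom{m+k-1}{k}\ge m+1$.

The map $\pi$ fails to be an immersion when $\partial_v$ kills the part of degree $k+1$ of $g|_X$ at $p$, for some $[v]\in\P(T_pX)$. This has codimension at least $t-(m-1)\ge2$.

Suppose next that $g|_X$ has order at least $k+1$ at a second point $p'$. Among the available forms $g$ are all cones of degree $d$ with vertex $p$. The projection of $X$ from $p$ has rank at least $m-1$ at $p'$, so $p'$ imposes at least $t$ conditions. If $p\notin\P(T)$, where $\P(T)\subseteq\P^r$ is the embedded tangent space of $X$ at $p'$, the rank is $m$ and $p'$ imposes $s\ge m+2$ conditions. If $X$ is not linear, this holds outside a proper closed set of pairs $(p,p')$. The codimension is then at least $\min\{s-m,\,t-(m-1)\}\ge2$.

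Finally let $X$ be linear. If $d\ge k+2$, we may also use $g=\ell_1^{d-1}\ell_2$, where the linear form $\ell_1$ vanishes at $p$ but not at $p'$, and $\ell_2$ vanishes at $p'$ but not at $p$. Its $k$-jet at $p'$ is not that of a cone with vertex $p$. So $p'$ imposes at least $t+1\ge m+2$ conditions. If $d=k+1$, then $g|_X$ is a cone whose vertex contains the line through $p$ and $p'$. This case was counted in the second paragraph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: forms}]
{\em The case $m\ge2$.} Identify $V^\vee$ with $V$ by $q$. Let $P=\P(L^{-1}\oplus\OO(-h))$, a $\P^1$-bundle over $Y$ with sections $Y_\infty=\{x=0\}$ and $Y_0=\{y=0\}$. By transversality, $[x+y]$ defines a morphism $\psi$ from $P$ onto the normalization of $\DL_k(f,Q)$. Its degree is $\deg\varphi_{2,k}$.

At a point $b\in Y_\infty\setminus B$ over $p$, the derivatives of $y$ along $Y_\infty$ lie in $K_p^1$, because $k\ge2$. The fibre direction maps to $T_p^0$, which is not contained in $K^1_p$. So $\psi$ is unramified at $b$. As its target is normal of the same dimension, $\psi$ is a local analytic isomorphism at $b$.

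Let $D$ be the prime divisor $\psi(Y_\infty)$. Over the generic point of $D$ the map $\psi$ is finite and flat. By the above and Lemma \ref{lem: codimension two}, $Y_\infty$ contributes exactly $1$ to its degree. Suppose that $\deg\psi>1$. Then a second prime divisor $D'\subseteq P$ maps onto $D$.

A point $b\in Y_\infty\setminus B$ is the only point of $Y_\infty$ over $\psi(b)$. So $\psi^{-1}(D)$ coincides with $Y_\infty$ near $b$, and $D'\cap Y_\infty\subseteq B$. A nonempty intersection of the two divisors would have codimension one in $Y_\infty$. Hence $D'$ lies in $P\setminus Y_\infty$, the total space of the line bundle $L\otimes\OO(-h)$, and is finite over $Y$. Either $D'=Y_0$, or the norm of the tautological section shows that a positive multiple of $L-h$ is effective.

If $n>s$, both are impossible. Indeed $\dim\psi(Y_0)=m<\dim D$, and $L-h$ is negative on the fibres of $Y\to X$, which have positive dimension.

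Let $n=s$. If $D'=Y_0$, then $\pi(Y)=f(X)$, so $\mu_{k,m}=\mu_{k,0}$. In the other case, note that $Y\to X$ is an isomorphism outside a set of codimension two in $X$, and that $h=c_1(\PP^k(L))$ there. So a positive multiple of $L-c_1(\PP^k(L))$ is effective on $X$, and $\mu_{k,1}\le\mu_{k,0}$. Now $\PP^k(L)$ is a quotient of the restriction of $\PP^k(\OO_{\P^r}(d))$, a sum of copies of $\OO(d-k)$. Thus $\PP^k(L)\otimes\OO(k-d)$ is globally generated, and its Chern classes have nonnegative degrees. Therefore
\[
\mu_{k,i}\ge\binom si\Bigl(\frac{d-k}{d}\Bigr)^i\mu_{k,0}\ge\binom si\frac{\mu_{k,0}}{(k+1)^i}\,.
\]
For $m,k\ge2$ we have $s\ge m(k+1)$, and so $\binom sm>(s/m)^m\ge(k+1)^m$. Hence both $\mu_{k,1}$ and $\mu_{k,m}$ exceed $\mu_{k,0}$, a contradiction.

\smallskip
{\em The case $m=1$.} At a point of $f^{-1}(Q)$, the Gram determinant of $x,\dot x$ is $-\langle x,\dot x\rangle^2\ne0$. So $q$ is nondegenerate on the general $T_p^1$. The span of $f(X)$ has dimension at least $k+1$, with equality only if $n=k+1$, or if $X$ is a line and $d=k+1$. By Theorem \ref{thm: criteria}(2), only these two cases remain.

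The spaces $K_p^k$ extend to a bundle $\KK$ on $X$. By transversality, $F=L^{-1}\oplus\KK$ is a subbundle of $V\otimes\OO_X$. Let $\beta\colon X\to C$ be the induced map onto the normalization of its image in the Grassmannian. By Lemma \ref{lem: ruling}, we must show that $\deg\beta=1$.

If $X$ is a line and $d=k+1$, then $f(X)$ is a rational normal curve. At every point, a section $z$ of $K^k$ with value outside $K^{k+1}$ has $\dot z\in K^{k-1}\setminus K^k$. Transversality gives $F\cap K^{k-1}=K^k$, so $\dot z\notin F$. Thus $\beta$ is unramified. Its source is $\P^1$, so it is an isomorphism.

Otherwise $n=k+1$ and $\deg L>k+1$. Then $\KK$ is a line bundle, and if $X$ has genus $g$,
\[
-\deg\KK=\mu_{k,1}=(k+1)\bigl(\deg L+k(g-1)\bigr)>\deg L\,.
\]
So $L^{-1}$ is the maximal destabilizing subbundle of $F$, and $F$ is pulled back from $C$. In characteristic zero, pullback by a finite map of curves preserves semistability \cite[Lemma 3.2.2]{HL}, hence Harder--Narasimhan filtrations. Therefore $L^{-1}\subseteq V\otimes\OO_X$ is pulled back from $C$. The embedding $f$ thus factors through $\beta$, and $\deg\beta=1$.
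\end{proof}

\end{document}
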